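\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bQ}{\bar{Q}}
\newcommand{\bI}{\bar{I}}
\newcommand{\disp}{\textsc{disp}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Geometric Load Balancing Topologies\\ Are Optimal on Diffusion Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ servers placed on the $k$-dimensional torus, two of them being connected when they are sufficiently close. Each task joins a shortest queue in the neighborhood of the server where it appears, with ties broken uniformly at random. A topology is called $\sqrt N$-optimal if, in the Halfin--Whitt regime, its occupancy process has the same diffusion limit as that of a clique. Mukherjee, Borst and van Leeuwaarden established this for Erd\H{o}s--R\'enyi graphs of degree $\omega(\sqrt N\log N)$. Their proof needs a connectivity property that geometric graphs lack, and they left spatial networks open.

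We prove that in every dimension $k\ge2$, the random geometric graph is almost surely $\sqrt N$-optimal once its average degree is at least $\sqrt N(\log N)^{C}$, for a constant $C=C(k)$. Degree $O(\sqrt N)$ does not suffice, so this identifies the threshold up to a power of $\log N$. Under the same condition the steady state converges too, and the mean waiting time is asymptotically equal to that in a clique. In dimension one these conclusions hold from degree $N^{3/4}(\log N)^C$ onward. The proof shows that the idle servers remain evenly spread in space, by an expansion to all orders in which reflection symmetry cancels the terms that would otherwise diverge.
\end{abstract}

\section{Introduction}

\paragraph*{Background and motivation.}
In a large service system a task can usually be forwarded to only a few of the servers, because of communication costs or the location of data. Mukherjee, Borst and van Leeuwaarden~\cite{MBL} model this by a graph $G_N$ on the $N$ servers. A task that appears at a vertex joins a shortest queue among that vertex and its neighbors. On a clique this is the Join-the-Shortest-Queue (JSQ) policy, which is optimal~\cite{Winston}. The question is which sparser topologies perform equally well as $N\to\infty$.

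The question is most demanding in the Halfin--Whitt regime, where the spare capacity is of order $\sqrt N$. Only about $\sqrt N$ servers are then idle. To match the clique, the network must let all but $O(\sqrt N)$ of the roughly $N$ tasks arriving per time unit find one of them. The criterion of~\cite{MBL} guarantees this by requiring that \emph{every} set of $\varepsilon\sqrt N$ servers be adjacent to nearly the whole graph. It holds for Erd\H{o}s--R\'enyi random graphs (ERRGs) of degree $\omega(\sqrt N\log N)$.

In networks whose links are determined by distance the criterion fails, even at degree proportional to $N$, since servers lying close together are adjacent to only a small part of the graph. Simulations in~\cite{MBL} nevertheless suggested that random geometric graphs (RGGs) perform much like ERRGs, and their analysis was posed there as an open problem. We resolve it on diffusion scale, up to a power of $\log N$, in all dimensions $k\ge2$. This includes the planar model simulated in~\cite{MBL}.

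\paragraph*{Related work.}
For the clique, the diffusion limit is due to Eschenfeldt and Gamarnik~\cite{EG}, and the convergence of steady states to Braverman~\cite{Bra}. The survey~\cite{survey} covers the wider area. Rings and other graphs of fixed degree were studied in~\cite{Turner,Gast}, and Goldsztajn and Ferragut~\cite{GF} give lower bounds on the occupancy under limited connectivity.

For growing degrees, mean-field limits of power-of-$d$ policies were obtained in~\cite{BMW,RM1}. Weng, Zhou and Srikant~\cite{WZS} prove vanishing delay for JSQ on well-connected bipartite graphs, at loads lighter than Halfin--Whitt. The closest work on spatial graphs is that of Rutten and Mukherjee~\cite{RM2}, who establish the mean-field limit of the power-of-$d$ policy for fixed $d$ and fixed load. At fixed load every region has spare capacity of its own. In the Halfin--Whitt regime the local fluctuations exceed the local spare capacity, and idleness has to be transported across the entire network. We are not aware of an earlier diffusion limit, transient or stationary, for JSQ on a geometric graph.

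Transport of this kind also governs balls-and-bins processes on graphs~\cite{PTW,BF}, where Okechukwu~\cite{Oke} recently proved lower bounds for local rules. Those results concern a choice between two bins. Here a task chooses uniformly among a fluctuating set of idle servers, so that the speed of transport itself depends on their density.

\paragraph*{Approach and key contributions.}
Theorem~\ref{th:main} gives a deterministic criterion for a geometric graph to have the clique's diffusion limit, its limiting steady state, and its mean waiting time. The routing rule is exactly that of~\cite{MBL}, and the initial positions of the idle servers are arbitrary. Theorem~\ref{th:rgg} verifies the criterion for RGGs of degree at least $\sqrt N(\log N)^C$ when $k\ge 2$, and shows that degree $O(\sqrt N)$ is insufficient. Hence purely local links do as well as random long-range links, apart from logarithmic factors. When $k=1$ we obtain sufficiency of degree $N^{3/4}(\log N)^C$, without a matching lower bound.

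Since a bad placement of the idle servers would be harmful, we must prove that the dynamics does not produce one. The difficulty can be described informally as follows. Idle servers are created uniformly in space and are removed faster where they are abundant. To first order their density follows a heat equation with additive noise, and is nearly constant. However, the current has nonlinear corrections that are not gradients, in the terminology of~\cite{KL}, and we know no formula for the invariant measure. In the plane, near the threshold, these corrections are small only by a power of $\log N$, while they act over a distance of about $N^{1/4}$ connection radii. No expansion of fixed order can dispose of them.

We therefore expand to order $(\log N)^2$, and control all orders at once through three estimates on the semigroup acting on polynomials of the density. The key estimate says that an observable which changes sign under a point reflection decays like $t^{-1/2}$. The non-gradient part of the current is such an observable, and this decay makes it as harmless as a gradient. The use of symmetry to remove divergent terms is familiar from renormalization arguments, in particular~\cite{Pol,BK}, although no result from that literature is used. We also borrow the idea of representing idle servers by tokens~\cite{JIQ}, and the basic coupling of particle systems~\cite{Lig}.

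\paragraph*{Organization of the paper.}
Section~\ref{sec:model} describes the model. Sections~\ref{sec:suff} and~\ref{sec:nec} give sufficient and necessary criteria for optimality, Section~\ref{sec:random} applies them to RGGs, and Section~\ref{sec:concl} concludes. The one statement marked ($\bigstar$) is proved in Appendix~\ref{app:flat}, using the expansion developed in Appendix~\ref{app:exp}.

Throughout, $N$ is large and $\ell=\log N$. Constants $c,C>0$ may change between occurrences. We write $a\lesssim b$ if $a\le\ell^{C}b$ with an exponent $C$ that depends only on $k$. A quantity is \emph{negligible} if it is $N^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

\section{Model description and preliminaries}\label{sec:model}

Fix $k\ge1$. For each $N$, let $x_1,\dots,x_N$ be points of the torus $(\mathbb R/\mathbb Z)^k$, and let $r=r(N)\le1/20$. (This bound only keeps neighborhoods from wrapping around the torus.) The \emph{geometric graph} $G_N$ joins $u$ and $v$ when $|x_u-x_v|\le r$. Its nominal degree is $d=d(N)=N\omega_kr^k$, where $\omega_k$ is the volume of the unit ball. We write $N[v]$ for the set consisting of $v$ and its neighbors.

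Each vertex is a first-come-first-served server with an infinite buffer and unit-mean exponential service times. Tasks appear at each vertex $v$ as an independent Poisson process of rate $\lambda(N)/N$, and join a uniformly chosen shortest queue in $N[v]$. We work in the Halfin--Whitt regime
\begin{equation}\label{eq:HW}
\beta_N:=(N-\lambda(N))/\sqrt N\to\beta>0 .
\end{equation}
Let $X_u(t)$ be the number of tasks at server $u$, let $Q_i(t)$ count the servers with at least $i$ tasks, and let $I=N-Q_1$ be the number of idle servers. Put $\bI=I/\sqrt N$, $\bQ_1=-\bI$, and $\bQ_i=Q_i/\sqrt N$ for $i\ge2$.

An arrival at $v$ is an \emph{overflow} if $N[v]$ contains no idle server. If $\Lambda(t)$ counts the overflows up to time $t$, then on any graph
\begin{equation}\label{eq:balance}
I(t)=I(0)+\beta_N\sqrt N\,t-\int_0^t(I+Q_2)\,ds+M_1(t)+\Lambda(t).
\end{equation}
Here $M_1$ is a martingale with unit jumps, whose predictable quadratic variation grows at rate $N-I-Q_2+\lambda(N)$.

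On any graph the queue length process is ergodic. Moreover, the stationary number of tasks is stochastically bounded by that in $N$ independent M/M/1 queues with load $\lambda(N)/N$; see \cite[Proposition 1 and its proof]{MBL}. We refer to this as the \emph{M/M/1 bound}.

\medskip\noindent{\bf The diffusion limit in cliques.}
Let $W$ be a standard Brownian motion. Let $(Q_1^*,Q_2^*)$, with $Q_1^*\le0$, solve
\begin{equation}\label{eq:diff}
\begin{split}
Q_1^*(t)&=Q_1^*(0)+\sqrt2\,W(t)-\beta t+\int_0^t(Q_2^*-Q_1^*)\,ds-U(t),\\
Q_2^*(t)&=Q_2^*(0)+U(t)-\int_0^tQ_2^*\,ds ,
\end{split}
\end{equation}
where $U$ starts at zero, is nondecreasing, and increases only when $Q_1^*=0$. This is the limit of $(\bQ_1,\bQ_2)$ on a clique~\cite{EG}. The diffusion has a unique stationary distribution, which is the limit of the scaled steady state on a clique~\cite{Bra}. We let $(Q_1^*(\infty),Q_2^*(\infty))$ have this distribution.

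\begin{definition}
A graph sequence is \emph{$\sqrt N$-optimal} if the following holds under~\eqref{eq:HW}. Whenever $(\bQ_1,\bQ_2,\bQ_3)(0)$ converges in distribution to $(Q_1^*(0),Q_2^*(0),0)$, the process $(\bQ_1,\bQ_2,\bQ_3,\dots)$ converges weakly on bounded time intervals to $(Q_1^*,Q_2^*,0,\dots)$.
\end{definition}

This is the notion of~\cite{MBL}, with the initial conditions made explicit. Nothing is assumed about where the initial tasks are located.

\section{Sufficient criteria for asymptotic optimality}\label{sec:suff}

The criterion involves two quantities. The first, $\disp(G_N)$, measures how evenly the servers are placed. It is the least $\delta$ for which $N^{-1}\sum_u\delta_{x_u}$ can be coupled with Lebesgue measure so that coupled points are at most $\delta$ apart. The second is
\[
\kappa=\kappa(N)=\begin{cases}\sqrt N/d,&k\ge2,\\ N^{3/2}/d^2,&k=1.\end{cases}
\]

\begin{theorem}\label{th:main}
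For every $k$ there is a constant $C_*$ with the following property. Let $\{G_N\}$ be geometric graphs such that, for all large $N$,
\begin{equation}\label{eq:cond}
\kappa(N)+\disp(G_N)/r(N)^2\le(\log N)^{-C_*}.
\end{equation}
\begin{enumerate}[\normalfont(i)]
\item The sequence $\{G_N\}$ is $\sqrt N$-optimal.
\item In steady state, $(\bQ_1,\bQ_2)$ converges in distribution to $(Q_1^*(\infty),Q_2^*(\infty))$, and $Q_3=0$ w.o.p. The waiting time $W_N$ of a task satisfies $\sqrt N\,\E W_N\to\E Q_2^*(\infty)$.
\end{enumerate}
\end{theorem}

The mean waiting time on a clique is at most $\E W_N$. By Fatou's lemma it is also at least $(\E Q_2^*(\infty)-o(1))/\sqrt N$. So in part (ii) the two mean waiting times are asymptotically equal.

We assume~\eqref{eq:cond} for the rest of this section. We first construct a set of tokens that follows the idle servers but never becomes too small (Lemma~\ref{lem:token}). Proposition~\ref{prop:flat} states that the tokens remain evenly spread, so that every arrival finds one. It follows that overflows occur essentially only when the whole system has run out of idle servers, as in a clique.

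\medskip\noindent{\bf A token process that follows the idle servers.}
Magnify space by $L=1/r$, so that the connection radius is one. Let $\LL=(h\mathbb Z/L\mathbb Z)^k$ with $h=L/N^2$, and call its points \emph{sites}. Write $B(x,\rho)$ for the set of sites within distance $\rho$ of $x$, and $B_x=B(x,1)$. Let $dx$ be counting measure on $\LL$, normalized so that $B_0$ has mass one, and let $|A|$ be the mass of $A$. The total mass $V=|\LL|$ is of the order of $L^k$, and hence of $N/d$. In particular $L\le C\sqrt N$.

Rounding an optimal coupling to $\LL$ gives probability measures $\pi_1,\dots,\pi_N$ on $\LL$ such that
\begin{equation}\label{eq:pi}
\sum_u\pi_u=\frac NV\,dx ,
\end{equation}
and $\pi_u$ is supported within distance $\Delta:=\disp(G_N)/r+\sqrt k\,h$ of server $u$. By~\eqref{eq:cond}, $\Delta L\le2\ell^{-C_*}$. Set
\[
n_0=\lceil\sqrt N/\ell\rceil,\qquad n_1=\ell^2\sqrt N,\qquad \mu=\ell^4\sqrt N .
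\]

Each token has a \emph{label}, which is a server $u$, and a site, drawn from $\pi_u$ when the token is created. A token is either \emph{attached} to the idle server that labels it, or \emph{spare}. An idle server has at most one attached token, and is \emph{unmarked} if it has none. Initially all idle servers are unmarked, and there are $n_0$ spare tokens with independent uniform labels. The evolution is as follows.
\begin{enumerate}[(T1)]
\item A server that becomes idle receives an attached token.
\item While there are fewer than $n_0$ tokens, extra tokens are created at rate $\mu$. An extra token is attached to an unmarked idle server if there is one. Otherwise it is spare, with label $1$.
\item At an arrival at $v$, list in uniformly random order the tokens with labels in $N[v]$ and the unmarked idle servers in $N[v]$. An attached token also stands for its server. The first token in the list, if any, is deleted. The task goes to the first idle server in the list, or to a uniformly chosen shortest queue in $N[v]$ if there is none. If the receiving server still has an attached token, that token becomes spare.
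\end{enumerate}
The queues have the correct law under these rules. The deleted token is uniform among those with labels in $N[v]$.

\begin{lemma}\label{lem:token}
The number of unmarked idle servers never increases. The number of spare tokens never exceeds $n_0$, and increases only at times when $I<n_0$. It decreases by one at every overflow at which a token is deleted.
\end{lemma}

\begin{proof}
Consider the first item of the list in (T3). If it is an attached token, neither number changes. If it is a spare token, it is deleted, and at most one other token becomes spare. If it is an unmarked server, it receives the task, and at most one other server loses its token. So neither number increases at an arrival. At an overflow the list contains only spare tokens. Finally, (T2) creates a spare token only when there are fewer than $n_0$ tokens and every idle server has one.
\end{proof}

\medskip\noindent{\bf The spatial distribution of the tokens.}
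Let $\xi_t$ be the counting measure of the token sites, $|\xi_t|$ the number of tokens, and $Y_t=|\xi_t|/V$ their mean density. A \emph{cell} is the set of sites in a convex subset of a unit ball centered at a site. Cells have mass at most one, and the intersection of two cells is a cell.

Let $\theta=\ell^{-C_1}$, where the constant $C_1=C_1(k)$ is chosen in Appendix~\ref{app:flat}. We call $\xi_t$ \emph{flat} if
\[
\big|\xi_t(A)/Y_t-|A|\big|\le\theta/4\qquad\text{for every cell }A .
\]
Let $\tau_0=N^6\wedge\inf\{t:I(t)+Q_2(t)>n_1\}$. Let $\tau$ be the minimum of $\tau_0$ and the first time at which $|\xi_t|<n_0/2$ or $\xi_t$ is not flat.

We record two facts. If $v'$ is a site in the support of $\pi_v$, then every server $u$ with $\pi_u(B(v',1-2\Delta))>0$ belongs to $N[v]$. By flatness, therefore,
\begin{equation}\label{eq:finds}
\text{every arrival up to time $\tau$ deletes a token.}
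\end{equation}
Also, \eqref{eq:pi} and~\eqref{eq:cond} show that $N[v]$ contains at least $N/(2V)>n_1$ servers. Therefore
\begin{equation}\label{eq:nothree}
\text{up to time $\tau_0$, no task joins a server that has two or more tasks.}
\end{equation}

\begin{proposition}[$\bigstar$]\label{prop:flat}
If $C_*$ is large enough, then $\tau=\tau_0$ w.o.p., uniformly over the initial queue lengths.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
We work on the event $\tau=\tau_0$, at times $t\le\tau_0$. By Lemma~\ref{lem:token} and~\eqref{eq:finds}, an interval throughout which $I\ge n_0$ contains at most $n_0$ overflows. Put $Z=I-\Lambda$ and $U_N(t)=\sup_{s\le t}(-Z(s))^+$. We claim that
\begin{equation}\label{eq:skor}
U_N(t)\le\Lambda(t)\le U_N(t)+2n_0 .
\end{equation}
The lower bound holds because $I\ge0$ and $\Lambda$ is nondecreasing. The upper bound is clear if $I\ge n_0$ on $[0,t]$. Otherwise let $s$ be the supremum of the times in $[0,t]$ at which $I<n_0$. Then $I(s)\le n_0$, so $\Lambda(s)\le n_0+U_N(t)$. Moreover $\Lambda(t)-\Lambda(s)\le n_0$. This proves~\eqref{eq:skor}.

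By~\eqref{eq:nothree}, $Q_3$ does not increase, and
\begin{equation}\label{eq:Q2}
Q_2(t)=Q_2(0)+\Lambda(t)-\int_0^t(Q_2-Q_3)\,ds+M_2(t),
\end{equation}
where the martingale $M_2$ has predictable quadratic variation at most $n_1t=o(N)t$. Continue $M_1$ beyond $\tau_0$ as a difference of two independent rate-$N$ Poisson processes. By the martingale central limit theorem, $-M_1/\sqrt N$ converges weakly to $\sqrt2W$, with $W$ independent of the initial state.

Fix $t_1>0$. Equations~\eqref{eq:balance}, \eqref{eq:skor} and~\eqref{eq:Q2} say that on $[0,t_1\wedge\tau_0]$, the pair $(\bQ_1,\bQ_2)$ satisfies~\eqref{eq:diff} with driving path $-M_1/\sqrt N$ in place of $\sqrt 2W$, up to errors that vanish uniformly in probability. The map $Z\mapsto U_N$ is Lipschitz in the supremum norm. By Gr\"onwall's inequality, $(\bQ_1,\bQ_2)$ is therefore within $o_P(1)$ of the exact solution with this driving path, and that solution depends continuously on its data. The exact solutions are tight, so $\PP(\tau_0\le t_1)\to0$ and the convergence follows.
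\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
We first control the system started with one task at every server, and then couple it with a stationary system.

For this initial state there is never an unmarked server, so $I\le|\xi|\le I+n_0$. Also $Q_3=0$ up to $\tau_0$. Put $R=4/\beta$, $S=\bI+\bQ_2$, $y=(|\xi|-n_0)^+/\sqrt N$, and
\[
H=\bQ_2-\bI+\psi(y),\qquad \psi(y)=\int_0^y\min(s/R,2)\,ds .
\]
Since $\bI-o(1)\le y\le\bI$ and $2y-2R\le\psi(y)\le2y$, we have $|H-S|\le2R+1$.

Before $\tau$, the difference $Q_2-I$ is the number of tasks minus $N$. Rule (T2) does not change $y$. The other rules raise $|\xi|$ at rate $N-I-Q_2$ and lower it at rate $\lambda(N)$. Hence the drift of $H$ is at most
\[
-\beta_N+\frac1R+\bI+\psi'(y)(\beta_N-S).
\]
Suppose $S\ge R+2\beta_N$. If $y\le2R$, the last two terms sum to at most $\bI-y=o(1)$. If $y>2R$, they sum to at most $2\beta_N-S\le0$. So the drift is at most $-\beta/2$ for such $S$, and it is bounded above otherwise.

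The jumps of $H$ have size at most $3/\sqrt N$ and total rate at most $2N$. For a small constant $a>0$, the drift of $e^{aH}$ is therefore at most $C-ce^{aH}$. Consequently
\begin{equation}\label{eq:exp}
\sup_t\E\big[e^{aS(t)};\,\tau>t\big]\le C,\qquad \E\, e^{aS(\tau)}\le CN^6 .
\end{equation}
If $\tau=\tau_0<N^6$, then $S(\tau)>\ell^2$. By~\eqref{eq:exp} and Proposition~\ref{prop:flat}, it follows that $\tau=N^6$ w.o.p.

Now run a stationary system $X'$ alongside $X$. Use the same arrivals, the same rate-one clocks for potential departures, and at each arrival the same random order for breaking ties. Then $\|X-X'\|_1$ never increases. This is clear at departures. Suppose an arrival is sent to $u$ in $X$ and to $u'\ne u$ in $X'$. If both $X_u\ge X'_u$ and $X'_{u'}\ge X_{u'}$, then
\[
X_u\le X_{u'}\le X'_{u'}\le X'_u\le X_u .
\]
So $u$ and $u'$ would be shortest queues in both systems, contradicting the common order. Hence at least one of the two assignments reduces the distance.

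Suppose $X_u\ne X'_u$ and $X_u\le2$. With probability at least $(2N)^{-3}$, the next three events are potential departures at $u$, and then the distance decreases. Up to time $t_*=N^6/2$ there are w.o.p.\ at least $N^7/12$ consecutive triples of events, and all queues of $X$ are at most two. The initial distance is w.o.p.\ at most $2N^2$, by the M/M/1 bound. A Chernoff bound gives $X(t_*)=X'(t_*)$ w.o.p.

In steady state, therefore, $Q_3=0$ w.o.p., and $S$ is uniformly integrable by~\eqref{eq:exp}. Apply part (i) with stationary initial states along a convergent subsequence. It shows that every limit point of $(\bQ_1,\bQ_2)$ is stationary for~\eqref{eq:diff}, which identifies the limit. Finally, $\E\sum_{i\ge3}Q_i\to0$ by the Cauchy--Schwarz inequality and the M/M/1 bound. Little's law, $\lambda(N)\,\E W_N=\E\sum_{i\ge2}Q_i$, completes the proof.
\end{proof}

\section{Necessary criteria for asymptotic optimality}\label{sec:nec}

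The following elementary bound holds for all graphs. We include it to show that the exponent $1/2$ in Theorem~\ref{th:main} cannot be lowered.

\begin{proposition}\label{prop:nec}
A graph sequence with maximum degree $O(\sqrt N)$ is not $\sqrt N$-optimal.
\end{proposition}

\begin{proof}
Suppose that every set $N[v]$ has at most $D\sqrt N$ elements and that the sequence is $\sqrt N$-optimal. Start with one task at each server. Then $\bI$ and $\bQ_2$ are tight on $[0,1]$, so~\eqref{eq:balance} gives $\Lambda(1)=O_P(\sqrt N)$.

While $\bI\le1/(2D)$, at least half of the vertices see no idle server, so overflows occur at rate at least $\lambda(N)/2$. Hence the time in $[0,1]$ spent with $\bI\le1/(2D)$ tends to zero in probability. This is impossible, because the limit of $\bI$ is continuous and starts at zero.
\end{proof}

\section{Asymptotically optimal random geometric topologies}\label{sec:random}

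In the RGG the points $x_1,\dots,x_N$ are independent and uniform, and the expected degree is $(1-1/N)d(N)$. The statements below hold for almost every realization of the graph sequence, with the queueing process run on the realized graphs.

\begin{theorem}\label{th:rgg}
For every $k$ there is a constant $C$ such that the following holds almost surely for RGGs in dimension $k$.
\begin{enumerate}[\normalfont(i)]
\item If $k\ge2$ and $d(N)\ge\sqrt N(\log N)^C$, then both conclusions of Theorem~\ref{th:main} hold.
\item If $k=1$ and $d(N)\ge N^{3/4}(\log N)^C$, then both conclusions of Theorem~\ref{th:main} hold.
\item If $d(N)=O(\sqrt N)$, then the sequence is not $\sqrt N$-optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Except with probability $O(N^{-2})$, the distance $\disp(G_N)$ is $O(\ell^{3/4}N^{-1/2})$ for $k=2$ and $O((\ell/N)^{1/k})$ for $k\ge3$. This is \cite[Theorem 1.1]{GTS} for the unit cube, which builds on the matching theorems of Leighton--Shor and Shor--Yukich. For $k=1$, $\disp(G_N)$ is at most the Kolmogorov distance, which is at most $\ell N^{-1/2}$ w.o.p.\ by the Dvoretzky--Kiefer--Wolfowitz inequality.

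By the Borel--Cantelli lemma, almost surely $\disp(G_N)\le\ell N^{-1/\max(k,2)}$ for all large $N$. Since $r^k=d/(\omega_kN)$, this gives
\[
\disp(G_N)/r^2=O\big(\ell\,\kappa^{\min(1,2/k)}\big).
\]
So~\eqref{eq:cond} holds in cases (i) and (ii) when $C$ is large. In case (iii) the maximum degree is almost surely $O(\sqrt N)$ by a Chernoff bound, and Proposition~\ref{prop:nec} applies.
\end{proof}

Regularly spaced points satisfy $\disp(G_N)=O(N^{-1/k})$. Parts (i) and (ii) therefore also hold for toric grids and rings in which each server is linked to all servers within distance $r$.

\section{Conclusion}\label{sec:concl}

Expansion is not needed for optimality on diffusion scale. In dimension two and higher, geometric graphs reproduce the transient and stationary behavior of a clique at degree $\sqrt N$ times a power of $\log N$, which is best possible up to that power. The reason is dynamic: routing to local idle servers keeps the idle servers evenly spread.

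Three questions remain. The first is the exact power of the logarithm, which we have not tried to optimize. The second is whether the exponent $3/4$ is necessary in dimension one. The linearized dynamics suggests that it is, but we have not proved this. The third concerns domains with a boundary, where the reflection symmetry used below is lost.

\appendix

\section{An expansion to all orders}\label{app:exp}

This appendix studies an idealized token process on $\LL$, with a parameter $Y\le N$. Tokens are created with intensity $Y\,dy$. With intensity $Y\,dv$, a uniformly chosen token in $B_v$ is deleted. The state $\xi$ is described by the signed measure $\zeta=\xi/Y-dx$.

Write $\br t=1+|t|$, for times and for displacements, and set
\[
J=\lceil\ell^2\rceil,\quad T=L^2\ell^7,\quad h_0(t)=\br t^{-\min(k,2)/2},\quad h_1(t)=\br t^{-1/2},\quad G=\int_0^Th_0(t)\,dt .
\]
Thus $G\lesssim1$ for $k\ge2$, and $G\lesssim L$ for $k=1$. The small parameter of the expansion is
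\[
\varepsilon=\theta+\frac G{Y\theta^2},
\]
and we assume throughout that $\varepsilon\le\ell^{-5}$. No exponent hidden in $\lesssim$ depends on $\theta$ or $Y$.

\subsection{The linear flow}

Let $Pf(v)=\int_{B_v}f(x)\,dx$, and let $p_m$ be the convolution kernel of $P^m$. Define
\[
f_t=e^{-t(1-P^2)}f=e^{-t}f+P(q_t*f),\qquad q_t=\sum_{n\ge1}e^{-t}\frac{t^n}{n!}\,p_{2n-1}.
\]
Write $\nabla_ag=g(\cdot+a)-g$.

\begin{lemma}\label{lem:heat}
Let $t\le T$ and $0\le j\le3$. Then $q_t\le e^{-c\ell^4}$ outside $B(0,\ell^5\br t^{1/2})$, and
\[
\|\nabla_{a_1}\cdots\nabla_{a_j}q_t\|_\infty\lesssim\br t^{-(k+j)/2}\prod_i\br{a_i},\qquad
\|\nabla_{a_1}\cdots\nabla_{a_j}q_t\|_1\lesssim\br t^{-j/2}\prod_i\br{a_i}.
\]
Also $\int\max_{|a|\le6}|\nabla_aq_t|\,dx\lesssim h_1(t)$. If $|f|\le1$ and $t\ge L^2\ell^2$, then $f_t$ differs negligibly from a constant.
\end{lemma}

\begin{proof}
The tail bound follows from Chernoff bounds for the number of steps and for the displacement.

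Let $\hat p(\omega)$ be the Fourier coefficients of $p_1$, for $\omega\in(2\pi/L)\mathbb Z^k$ with $|\omega_i|\le\pi/h$. The uniform law on $B_0$ dominates a constant multiple of the uniform law on a lattice cube with side of order one. The transform of the latter is a product of Dirichlet kernels. Hence $|\hat p(\omega)|\le\exp(-c\min(|\omega|^2,1))$. This gives the last assertion, because $f$ has $N^{2k}$ Fourier coefficients.

By Plancherel's identity, $V^{-1}\sum_\omega\hat p(\omega)^2=1$. The operator $\nabla_a$ multiplies a Fourier coefficient by at most $\min(2,|a||\omega|)$. Splitting the inversion formula at $|\omega|=1$ gives, for $m\ge2$,
\[
\|\nabla_{a_1}\cdots\nabla_{a_j}p_m\|_\infty\le C\big(m^{-(k+j)/2}+\one_{j=0}L^{-k}\big)\prod_i\br{a_i}.
\]
The terms of $q_t$ with $n<\max(2,t/2)$ have total weight at most $Ce^{-ct}$, and $p_m\le1$. Also $L^{-k}\lesssim\br t^{-k/2}$. This proves the supremum bound. The integral bounds follow, since the functions concerned are negligible outside a set of mass $\lesssim\br t^{k/2}$.
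\end{proof}

\subsection{Polynomial observables}

Regard the numbers $\zeta(\{x\})$, $x\in\LL$, as variables of degree one. Add a variable $z$ of degree three, which will stand for $1/Y$. Write $\zeta(f)=\sum_xf(x)\zeta(\{x\})$, and $\zeta(A)=\zeta(\one_A)$. Let $\cP$ be the finite-dimensional algebra of polynomials of degree at most $J$, in which terms of higher degree are discarded after each operation.

A \emph{unit monomial} is an expression
\[
(Yz/8)^q\prod_{i=1}^m\frac{\zeta(A_i)}\theta,\qquad A_1,\dots,A_m\text{ cells}.
\]
Let $\|\Phi\|$ be the least value of $\sum|c_j|$ over all representations $\Phi=\sum c_jM_j$ by unit monomials. This norm is submultiplicative. It is the sum of the norms of the homogeneous parts, and we extend it in this way to power series. At a point with $z=1/Y$ and $\max_A|\zeta(A)|\le\theta/2$,
\begin{equation}\label{eq:eval}
\text{a homogeneous $\Phi$ of degree $j$ has absolute value at most $2^{-j}\|\Phi\|$.}
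\end{equation}

We also need polynomials $\Xi(y)$ that depend on a site $y$. Define the submultiplicative norm $\|\Xi\|_*$ in the same way, from representations $\Xi(y)=\sum c_j\one_{A_j}(y)M_j$ with cells $A_j$. Let $D_y$ be the derivative with respect to $\zeta(\{y\})$, so that $D_y\zeta(A)=\one_A(y)$. Write $D\Phi$ for $y\mapsto D_y\Phi$, and $D\Xi$ for $y\mapsto D_y\Xi(y)$. Checking on unit monomials gives
\begin{gather}
\|D\Phi\|_*\le(J/\theta)\|\Phi\|,\qquad\|D\Xi\|_*\le(J/\theta)\|\Xi\|_*,\label{eq:D}\\
\int\|\one_{B_v}\Xi\|_*\,dv+\int\max_{y\in B(v,3)}\|\Xi(y)\|\,dv\le C\|\Xi\|_* .\label{eq:loc}
\end{gather}
Moreover, $\Xi(y)$, $\int\Xi(y)\,dy$ and $\int\Xi(y)\,\zeta(dy)$ all have norm at most $\|\Xi\|_*$.

Two seminorms measure the sensitivity of $\Phi$ to adding a token and to moving one:
\[
|\Phi|_0=\theta\max_v\|\one_{B_v}D\Phi\|_*,\qquad
|\Phi|_1=\theta\int\max_{y,y'\in B(v,3)}\|D_y\Phi-D_{y'}\Phi\|\,dv .
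\]
Both satisfy $|\Phi|_i\le CJ\|\Phi\|$ and $|\Phi\Psi|_i\le|\Phi|_i\|\Psi\|+\|\Phi\|\,|\Psi|_i$.

\medskip\noindent{\bf The generator.}
By Taylor's formula, the generator of the idealized process acts on polynomials as
\[
\hat\cL\Phi=\sum_{j\ge1}\frac{z^{j-1}}{j!}\,\cI_j[D^j\Phi],\qquad
\cI_j[\Xi]=\int\Xi(y)\,dy+(-1)^j\int\frac{dv}{1+\zeta(B_v)}\int_{B_v}\Xi(y)\big(dy+\zeta(dy)\big),
\]
evaluated at $z=1/Y$. We expand $1/(1+\zeta(B_v))$ as a power series. Then $\|\cI_j[\Xi]\|\le C\int\|\one_{B_v}\Xi\|_*\,dv$.

The term $j=1$ is a derivation. With $R_v=\zeta(B_v)/(1+\zeta(B_v))$, it sends $\zeta(f)$ to
\begin{equation}\label{eq:gen1}
-\zeta(f-P^2f)+\int R_v\,\zeta\big((f-Pf(v))\one_{B_v}\big)\,dv .
\end{equation}
The terms $j\ge2$ raise the degree by at least $2j-3\ge1$. So $\hat\cL$ never lowers the degree, and it induces an operator $\cL$ on $\cP$. Put $S_t=e^{t\cL}$.

Write $\cL=\cL_0+\cN$, where $\cL_0$ is the derivation with $\cL_0\zeta(f)=-\zeta(f-P^2f)$ and $\cL_0z=0$. The semigroup $e^{t\cL_0}$ replaces each factor $\zeta(f)$ by $\zeta(f_t)$. It is a contraction, because
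\begin{equation}\label{eq:Pg}
\zeta(Pg)=\int g(w)\,\zeta(B_w)\,dw .
\end{equation}
The operator $\cN$ raises the degree, and $\cN\zeta(f)$ is the integral in~\eqref{eq:gen1}. From $\|R_v\|\le2\theta$, \eqref{eq:D} and~\eqref{eq:loc}, its norm is at most $CJ\theta+CJ^2/(Y\theta^2)\le1$. The same bounds, before truncation, give $\|\hat\cL\Phi\|\le3J\|\Phi\|$.

By the Leibniz rule,
\[
\Gamma(\Phi,\Psi):=\cL(\Phi\Psi)-\Phi\cL\Psi-\Psi\cL\Phi=\sum_{i,j\ge1}\frac{z^{i+j-1}}{i!\,j!}\,\cI_{i+j}[D^i\Phi\,D^j\Psi].
\]
We have $\|\one_{B_v}D^j\Psi\|_*\le(J/\theta)^{j-1}\theta^{-1}|\Psi|_0$. Applying~\eqref{eq:D} and~\eqref{eq:loc} to $\Phi$ gives
\begin{equation}\label{eq:Gamma}
\|\Gamma(\Phi,\Psi)\|\le\frac{CJ}{Y\theta^2}\,\|\Phi\|\,|\Psi|_0 .
\end{equation}

\medskip\noindent{\bf Symmetry and locality.}
Translations of $\LL$ and the reflections $\sigma_o:x\mapsto2o-x$ act on $\cP$. They preserve the norm and the seminorms, and they commute with $\cL$. We call $\Phi$ \emph{odd about $o$} if $\sigma_o\Phi=-\Phi$.

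We say that $\Phi$ is \emph{carried} by a ball if it involves only $z$ and the variables of sites in that ball. It is \emph{nearly carried} by the ball if it differs from such a polynomial by one of negligible norm.

\begin{lemma}\label{lem:local}
\emph{(i)} If $\Phi$ is carried by $B(o,\rho)$, then it has an optimal representation whose cells lie in $B(o,2\sqrt k\rho)$.

\emph{(ii)} If $A\subset B(o,\rho)$ is a cell and $t\le T$, then $S_t\zeta(A)$ is nearly carried by $B(o,\rho+\ell^8\br t^{1/2})$.
\end{lemma}

\begin{proof}
(i) If $\rho\le L/4$, set the variables outside the ball to zero in an optimal representation. This replaces each cell by its intersection with the ball, which is again a cell. If $\rho>L/4$, the larger ball is all of $\LL$.

(ii) Expand $S_t$ by Duhamel's formula in powers of $\cN$. At most $J$ factors $\cN$ can occur, because $\cN$ raises the degree. Each factor $\cN$ maps a unit monomial to a combination of unit monomials of total weight at most one, with cells within distance two of the old ones. By~\eqref{eq:Pg} and Lemma~\ref{lem:heat}, each factor $e^{s\cL_0}$ does the same with distance $\ell^5\br t^{1/2}+1$, except for a part of weight at most $e^{-c\ell^4}$. The exceptional parts contribute at most $(J+1)^2\br T^Je^{-c\ell^4}$ in total. This is negligible, as $\br T^J\le e^{C\ell^3}$.
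\end{proof}

\subsection{The main estimate}

\begin{proposition}\label{prop:exp}
There is a constant $C_0=C_0(k)$ such that the following holds if $\varepsilon\le\ell^{-C_0}$. For every cell $A$ and every $t\le T$, with $f=\one_A$,
\[
\|S_t\zeta(A)-\zeta(f_t)\|\lesssim\theta^2,\qquad|S_t\zeta(A)|_i\lesssim\theta\,h_i(t),\quad i=0,1 .
\]
\end{proposition}

\begin{proof}
For $t_1\le T$, let $K=K(t_1)$ be the least number, at least one, such that for all $t\le t_1$ and $\Phi\in\cP$:
\begin{enumerate}[(a)]
\item $\|S_t\Phi\|\le K\|\Phi\|$;
\item $|S_t\Phi|_i\le Kh_i(t)\|\Phi\|$ for $i=0,1$;
\item $\|S_t\Phi\|\le K\rho\,h_1(t)\|\Phi\|$ if $\Phi$ is odd about $o$ and carried by $B(o,\rho)$, with $\rho\ge1$.
\end{enumerate}
Since $\cP$ is finite-dimensional, $K$ is continuous in $t_1$. Also $K(0)\le CJ$. We show that for a sufficiently large constant $C_2=C_2(k)$,
\begin{equation}\label{eq:boot}
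\varepsilon K^2\le\ell^{-C_2}\quad\Longrightarrow\quad K\le\ell^{C_2}.
\end{equation}
With $C_0=3C_2+2$, this means that $K$ takes no value in $(\ell^{C_2},\ell^{C_2+1}]$. Hence $K(T)\le\ell^{C_2}$, and the proposition follows from~\eqref{eq:lin1} and~\eqref{eq:lin2} below.

So assume $\varepsilon K^2\le\ell^{-C_2}$, and let $t\le t_1$. The exponents hidden in $\lesssim$ in Steps 1--3 do not depend on $K$ or $C_2$. If $\Phi$ is odd and only nearly carried by $B(o,\rho)$, then (c) holds with a negligible additive error, as one sees by taking the odd part of the approximating polynomial. We omit such errors, since all our bounds exceed a fixed negative power of $N$.

\medskip\noindent\emph{Step 1: the odd part of the current.}
Define
\[
Z_{v,a}=\theta^{-1}R_v\big(\zeta(B_v\cap B_{v+a})-|B_v\cap B_{v+a}|\,\zeta(B_v)\big).
\]
This polynomial has norm at most $4\theta$, is carried by $B_v$, and vanishes for $|a|>2$. Also $\int Z_{v,a}\,da=0$ and $\sigma_vZ_{v,a}=Z_{v,-a}$. By~\eqref{eq:gen1},
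\[
\theta^{-1}\cN\zeta(Pg)=\iint g(v+a)Z_{v,a}\,da\,dv=\iint\big(g(v+a)-g(v)\big)Z_{v,a}\,da\,dv .
\]
Split $g(v+a)-g(v)$ into its odd and even parts in $a$. With $g_s=q_s*f$ and $Z^-_{v,a}=(Z_{v,a}-Z_{v,-a})/4$, we obtain $\theta^{-1}\cN\zeta(f_s)=F_s+E_s$, where
\begin{align*}
F_s&=\iint\big(g_s(v+a)-g_s(v-a)\big)Z^-_{v,a}\,da\,dv,\\
E_s&=e^{-s}\theta^{-1}\cN\zeta(f)+\frac12\iint\big(g_s(v+a)+g_s(v-a)-2g_s(v)\big)Z_{v,a}\,da\,dv .
\end{align*}
For $f=\one_A$, Lemma~\ref{lem:heat} gives $\|E_s\|\lesssim\theta\br s^{-1}$. The term $F_s$ contains only a first difference of $g_s$, but $Z^-_{v,a}$ is odd about $v$. By (c), and then by (b) together with $S_s=S_{s/2}S_{s/2}$,
\begin{equation}\label{eq:Z}
\|S_sZ^-_{v,a}\|\le CK\theta\,h_1(s),\qquad|S_sZ^-_{v,a}|_1\le CK^2\theta\,h_1(s)^2 .
\end{equation}

\medskip\noindent\emph{Step 2: linear observables.}
Let $f=\one_A$ and $u(t)=S_t\zeta(A)/\theta$. Duhamel's formula reads
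\begin{equation}\label{eq:duh}
u(t)=\zeta(f_t)/\theta+\int_0^tS_s(F_{t-s}+E_{t-s})\,ds .
\end{equation}
By (a), \eqref{eq:Z} and Lemma~\ref{lem:heat},
\begin{equation}\label{eq:integrand}
\|S_s(F_{t-s}+E_{t-s})\|\lesssim K\theta\big(h_1(t-s)h_1(s)+\br{t-s}^{-1}\big),
\end{equation}
and the same bound holds with $S_{s/2}$ in place of $S_s$. Integrating, and taking $C_2$ large, we get
\begin{equation}\label{eq:lin1}
\|u(t)-\zeta(f_t)/\theta\|\lesssim K\theta,\qquad\text{and hence}\qquad\|u(t)\|\le1+1/J .
\end{equation}

Next we bound the seminorms. Lemma~\ref{lem:heat} and~\eqref{eq:Pg} give $|\zeta(f_t)/\theta|_i\lesssim h_i(t)$. For $s\ge t/2$ in~\eqref{eq:duh}, write $S_s=S_{s/2}S_{s/2}$ and use (b) and~\eqref{eq:integrand}. These $s$ contribute $\lesssim K^2\theta h_i(t)$. For $s\le t/2$ we have
\begin{gather*}
|S_sE_{t-s}|_i\lesssim K\theta\,h_i(s)\br t^{-1},\qquad|S_sF_{t-s}|_1\lesssim K^2\theta\,h_1(t)h_1(s)^2,\\
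|S_sF_{t-s}|_0\lesssim K\theta\,h_0(t)h_1(t)h_1(s).
\end{gather*}
The first two bounds follow from (b) and~\eqref{eq:Z}. For the third, note that $S_sZ^-_{v,a}$ is the translate by $v$ of $S_sZ^-_{0,a}$. If $\Phi_v$ denotes the translate of a polynomial $\Phi$ by $v$, then~\eqref{eq:D} and~\eqref{eq:loc} give
\[
\Big|\int b(v)\Phi_v\,dv\Big|_0\le CJ\|b\|_\infty\|\Phi\|
\]
for any function $b$. Now use the supremum bound in Lemma~\ref{lem:heat} and~\eqref{eq:Z}. Since $\int_0^th_i\lesssim\br th_i(t)$, each of the three bounds integrates to $\lesssim K^2\theta h_i(t)$. As $K^2\theta\le1$,
\begin{equation}\label{eq:lin2}
|u(t)|_i\lesssim h_i(t).
\end{equation}

Finally, let $A\subset B(o,\rho)$ with $\rho\ge1$, and write $\sigma=\sigma_o$. Apply~\eqref{eq:duh} with $f=\one_A-\one_{\sigma A}$, so that its left side is $u(t)-\sigma u(t)$. Now $g_s$ is an integral over $A$ of translates of $\nabla_aq_s$ with $|a|\le2\rho$. So the $L^1$ bounds on $g_s$ and its differences gain a factor $\rho h_1(s)$. This gives
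\[
\|\zeta(f_t)/\theta\|\lesssim\rho\,h_1(t),\qquad\|S_sF_{t-s}\|\lesssim K\theta\rho\,\br{t-s}^{-1}h_1(s).
\]
The polynomial $E_s$ is now odd about $o$. It is nearly carried by a ball around $o$ of radius $\lesssim\rho+\br s^{1/2}$, and its norm is $\lesssim\theta\br s^{-1}\min(1,\rho h_1(s))$. Observe that
\begin{equation}\label{eq:elem}
\big(\rho+\br s^{1/2}\big)\min\big(1,\rho h_1(s)\big)\le2\rho .
\end{equation}
By (c), $S_sE_{t-s}$ therefore obeys the same bound as $S_sF_{t-s}$. Since $\int_0^t\br{t-s}^{-1}h_1(s)\,ds\lesssim h_1(t)$, we conclude that
\begin{equation}\label{eq:lin3}
\|u(t)-\sigma u(t)\|\lesssim\rho\,h_1(t).
\end{equation}

\medskip\noindent\emph{Step 3: products.}
Multiplication by $Yz/8$ commutes with $S_t$ and increases neither the norm nor the seminorms. So it suffices to treat unit monomials $M=\prod_{j\le m}\zeta(A_j)/\theta$, with $m\le J$. Let $u_j(t)=S_t\zeta(A_j)/\theta$ and $\Pi(t)=u_1(t)\cdots u_m(t)$. Differentiating $S_{t-s}\Pi(s)$ in $s$ gives
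\begin{equation}\label{eq:prod}
S_tM=\Pi(t)+\int_0^tS_{t-s}\Theta(s)\,ds,\qquad\Theta=\sum_{j=2}^m\Gamma(u_1\cdots u_{j-1},u_j)\,u_{j+1}\cdots u_m .
\end{equation}
By~\eqref{eq:lin1}, \eqref{eq:lin2} and the product rule, any product of at most $J$ of the $u_j(s)$ and their reflections has norm at most $e$ and seminorms $\lesssim h_i(s)$. By~\eqref{eq:Gamma},
\[
\|\Theta(s)\|\lesssim h_0(s)/(Y\theta^2).
\]
Splitting the integral at $t/2$ shows that $\int_0^th_i(t-s)h_0(s)\,ds\lesssim Gh_i(t)$. Hence~\eqref{eq:prod}, (a) and (b) yield
\begin{equation}\label{eq:mon1}
\|S_tM\|\lesssim1+K\varepsilon,\qquad|S_tM|_i\lesssim(1+K\varepsilon)h_i(t).
\end{equation}

Suppose in addition that all the $A_j$ lie in $B(o,\rho)$. Replace the factors $u_j$ by $\sigma u_j$ one at a time. By~\eqref{eq:lin3}, this gives $\|\Pi(t)-\sigma\Pi(t)\|\lesssim\rho h_1(t)$. Do the same in $\Theta$. In each resulting term, apply~\eqref{eq:Gamma} with the seminorm on an argument of $\Gamma$ that does not contain the difference $u_j-\sigma u_j$. This is possible because $\Gamma$ is symmetric. We obtain
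\[
\|\Theta(s)-\sigma\Theta(s)\|\lesssim\frac{h_0(s)}{Y\theta^2}\min\big(1,\rho h_1(s)\big).
\]
The polynomial $\Theta(s)-\sigma\Theta(s)$ is odd about $o$. By Lemma~\ref{lem:local}(ii), it is nearly carried by a ball around $o$ of radius $\lesssim\rho+\br s^{1/2}$. So (c), \eqref{eq:elem} and~\eqref{eq:prod} give
\begin{equation}\label{eq:mon2}
\|S_t(M-\sigma M)\|\lesssim\rho h_1(t)+\frac{K\rho}{Y\theta^2}\int_0^th_1(t-s)h_0(s)\,ds\lesssim(1+K\varepsilon)\rho\,h_1(t).
\end{equation}

Summing~\eqref{eq:mon1} over an optimal representation of $\Phi$ proves (a) and (b) with a constant $\lesssim1+K\varepsilon\le2$. For (c), write $\Phi=(\Phi-\sigma\Phi)/2$, and sum~\eqref{eq:mon2} over the representation in Lemma~\ref{lem:local}(i). Thus $K\lesssim1$, which proves~\eqref{eq:boot}.
\end{proof}

\section{Proof of Proposition~\ref{prop:flat}}\label{app:flat}

We first take $C_1$ large in terms of $k$, and then $C_*$ large in terms of $k$ and $C_1$. Before $\tau$ we have $n_0/2\le|\xi_t|\le I+n_0\le2n_1$. For every density $Y\in[n_0/(2V),2n_1/V]$, the definitions give
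\begin{equation}\label{eq:kappa}
G/Y\lesssim\kappa,\qquad L^2/\sqrt N\lesssim\kappa .
\end{equation}
So Proposition~\ref{prop:exp} applies to every such $Y$.

We use the following form of Bernstein's inequality~\cite[Lemma 2.1]{vdG}. If a martingale starts at zero, has jumps of size at most $a$, and has predictable quadratic variation at most $b$, then its terminal value exceeds $y$ in absolute value with probability at most $2\exp(-y^2/(2b+2ay))$.

\medskip\noindent\emph{Step 1: reduction to few cells.}
There is a family $\mathcal C$ of at most $\exp(C\ell+C\theta^{-k})$ cells such that every cell lies between two members $A^-\subset A^+$ with $|A^+\setminus A^-|\le\theta/100$.

Indeed, tile the unit ball around a site by cubes of side $c\theta$, and consider a convex subset of that ball. For $A^-$, use the convex hull of the cubes contained in the set. For $A^+$, use the convex hull of the cubes that meet it, intersected with the ball. The difference lies within distance $\sqrt k\,c\theta$ of the boundary of the convex set. Since $h\le c\theta$, its mass is at most $\theta/100$ when $c$ is small.

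\medskip\noindent\emph{Step 2: the number of tokens.}
By~\eqref{eq:finds}, before $\tau$ the count $|\xi|$ decreases at rate $\lambda(N)$ and increases at rate $N-I-Q_2+\mu\one\{|\xi|<n_0\}$. Set $t_w=L^2\ell^5/\sqrt N\lesssim\kappa$. The following hold w.o.p.
\begin{enumerate}[(E1)]
\item $|\xi_\tau|\ge n_0/2$. Below $n_0$, the ratio of the downward rate to the upward rate is at most $1-c\mu/N$. So an excursion below $n_0$ falls below $n_0/2$ with probability at most $e^{-c\mu n_0/N}\le e^{-c\ell^3}$. There are w.o.p.\ at most $N^8$ excursions.
\item Every subinterval of $[0,\tau]$ of length at most $1/N$ contains at most $\ell^2$ jumps of $\xi$.
\item Over every subinterval of $[0,\tau]$ of length at most $t_w$, the count changes by at most $\theta n_0/200$. Indeed, the drift contributes at most $2\mu t_w$, and the martingale part at most $C\ell^2(1+\sqrt{Nt_w})$, by Bernstein's inequality and (E2). Both are $\lesssim\sqrt\kappa\,n_0$.
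\item $|\xi_0(A)/Y_0-|A||\le\theta/50$ for all cells. The initial sites are independent and uniform, so this follows from Bernstein's inequality and Step 1.
\end{enumerate}

\medskip\noindent\emph{Step 3: one cell at one time.}
Fix $A\in\mathcal C$ and a multiple $t\le N^6$ of $1/N$. Let $t_0=(t-t_w)^+$. Condition on the history up to $t_0$, on the event $\tau>t_0$, and put $Y=Y_{t_0}$.

In this step we measure time from $t_0$, in units of $|\xi_{t_0}|/N$. The window $[t_0,t]$ then has length $t'\le T$, and $t'\ge L^2\ell^2$ if $t_0>0$. Write $\zeta_s=\xi_s/Y-dx$. Stop the process at $\tau$, or when the mean density first differs from $Y$ by more than $\theta Y/100$. Until then $|\zeta_s(A')|\le\theta/3$ for all cells $A'$. Thus~\eqref{eq:eval} applies at $\zeta_s$, and at all points obtained from it by adding or removing a total of at most one token.

Let $\Psi_s=S_{t'-s}\zeta(A)$, evaluated at $z=1/Y$, so that $\Psi_{t'}(\zeta_{t'})=\zeta_{t'}(A)$. By Proposition~\ref{prop:exp},
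\[
\|\Psi_s\|\le2\theta,\qquad|\Psi_s|_i\lesssim\theta h_i(t'-s).
\]
In particular, creating or deleting a token at $y$ changes $\Psi_s(\zeta_s)$ by at most
\begin{equation}\label{eq:jump}
\|D_y\Psi_s\|/Y\lesssim h_0(t'-s)/Y .
\end{equation}
Since $\partial_s\Psi_s=-\cL\Psi_s$, the drift of $\Psi_s(\zeta_s)$ is the difference between the true generator and $\cL$, applied to $\Psi_s$. It has three sources.

\emph{Truncation.} By~\eqref{eq:eval}, $|\hat\cL\Psi_s-\cL\Psi_s|\le2^{-J}\cdot3J\|\Psi_s\|$, which is negligible.

\emph{Missing and extra events.} Give each arrival at a server $v$ an auxiliary site $v'$ drawn from $\pi_v$. By~\eqref{eq:pi}, these sites have intensity $(\lambda(N)/N)Y\,dv'$. Rule (T1) creates tokens with intensity $Y\,dy$, less the contribution of the $I+Q_2$ servers that do not have exactly one task. Including (T2), the total rate of missing and extra events is at most
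\[
\big(n_1+\mu+\beta_N\sqrt N\big)\cdot2n_1/N\lesssim1 .
\]
By~\eqref{eq:jump}, they contribute $\lesssim h_0(t'-s)/Y$ to the drift, wherever they occur.

\emph{Displacement of the servers.} The set of tokens with labels in $N[v]$ and the set of tokens in $B_{v'}$ differ only within the shell $\Sigma_{v'}=B(v',1+2\Delta)\setminus B(v',1-2\Delta)$. The second set has at least $Y/2$ elements. So the true and the idealized deletion can be coupled to differ with probability at most $2\xi_s(\Sigma_{v'})/Y$. When they differ, the resulting values of $\Psi_s$ differ by at most
\[
Y^{-1}\max_{y,y'\in B(v',2)}\|D_y\Psi_s-D_{y'}\Psi_s\| .
\]
For every site $x$, flatness gives $\int_{B_x}\xi_s(\Sigma_{v'})\,dv'\le C\Delta\,\xi_s(B(x,3))\le C\Delta Y$. Writing $\int dv'=\int dx\int_{B_x}dv'$, we see that this source contributes at most $C\Delta|\Psi_s|_1/\theta\lesssim\Delta h_1(t'-s)$.

Altogether, the drift integrated over the window is $\lesssim G/Y+\Delta\sqrt T\lesssim\kappa+\Delta L$. This is less than $\theta/100$.

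Next consider the martingale part. The absolute sizes of the jumps, weighted by their rates, sum to
\[
\lesssim1+\int\max_{y\in B(v,2)}\|D_y\Psi_s\|\,dv\lesssim1,
\]
by~\eqref{eq:D} and~\eqref{eq:loc}. With~\eqref{eq:jump} and~\eqref{eq:kappa}, both the jumps and the predictable quadratic variation are $\lesssim\kappa$. So the martingale exceeds $\theta/100$ in absolute value with probability at most $2\exp(-\theta^2/(\ell^C\kappa))$. For large $C_*$, this remains negligible after a union bound over $\mathcal C$ and the $N^7+1$ values of $t$.

It remains to bound the initial value. With $f=\one_A$, Proposition~\ref{prop:exp} gives $|\Psi_0(\zeta_0)-\zeta_0(f_{t'})|\le\ell^C\theta^2$, which is at most $\theta/100$ for large $C_1$. If $t_0>0$, then $\zeta_0(f_{t'})$ is negligible. Indeed, $\zeta_0$ has total mass zero and total variation at most $2V$, and $f_{t'}$ differs negligibly from a constant by Lemma~\ref{lem:heat}. If $t_0=0$, then $|\zeta_0(f_{t'})|\le\theta/50$ by (E4) and~\eqref{eq:Pg}.

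\medskip\noindent\emph{Step 4: conclusion.}
We return to the original time scale. By (E3), the additional stopping in Step 3 does not occur before $\tau$. So w.o.p., for every multiple $t<\tau$ of $1/N$ and every $A\in\mathcal C$,
\[
\big|\xi_t(A)/Y_{t_0}-|A|\big|\le\theta/20 .
\]
By Step 1 and (E3), it follows that $|\xi_t(A)/Y_t-|A||\le\theta/8$ for all cells $A$ at these times.

Apply this at the last such time before $\tau$, or use (E4) if $\tau=0$. By (E2), at most $\ell^2$ jumps occur afterwards up to $\tau$, and they change $\xi(A)/Y_t$ by $\lesssim\kappa$. Hence $\xi_\tau$ is flat. Together with (E1), this shows that $\tau=\tau_0$. \qed

\end{document}
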